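\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Sec}[1]{Section~\ref{sec:#1}}
\newcommand{\Eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\Alg}[1]{Alg.~(\ref{alg:#1})}
\newcommand{\Theorem}[1]{Theorem~\ref{th:#1}}
\newcommand{\Lemma}[1]{Lemma~\ref{lem:#1}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Time}[1]{\mathcal{T}(#1,p)}

\title{A Short Proof of the Black-box Acceleration\\of Las Vegas Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

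\maketitle

\begin{abstract}
Consider a Las Vegas algorithm whose running time has an unknown distribution $p$, with quantiles $Q_p(q)$. In 2023, Scaman \cite{scaman} constructed a randomized restart strategy with expected running time $O\big(\inf_{q\in(0,1]}\frac{Q_p(q)}{q}\,\psi(\lfloor\log Q_p(q)\rfloor,\lfloor\log(1/q)\rfloor)\big)$, where $\psi(a,b)=1+\min\{a+b,\varphi(a),\varphi(b)\}$ and $\varphi$ is any fixed positive function with $\sum_i 1/\varphi(i)<+\infty$. His proof interleaves infinitely many strategies at random, controls the interleaving with a martingale, and calls on the theorem of Luby, Sinclair and Zuckerman \cite{luby}.
In this work, we give a self-contained proof that takes less than a page and rests on geometric sums. The resulting strategy is deterministic, and the constant is explicit. As complements, we show that the one inequality behind the proof is also necessary, and we give short proofs of Scaman's sufficient and necessary conditions for algorithmic reverse Jensen's inequalities.
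\end{abstract}

\section{Introduction}

A Las Vegas algorithm can often be made much faster by aborting its long runs and starting afresh. Luby, Sinclair and Zuckerman \cite{luby} showed that, when the distribution $p$ of the running time $T$ is known, the best expected time that restarts can achieve is $\ell^\star_p=\Theta(\inf_q Q_p(q)/q)$. They also gave a single sequence of cutoffs that achieves $O(\ell^\star_p(1+\log\ell^\star_p))$ for every $p$. Other strategies with this logarithmic overhead appear in \cite{orseau,ashur}. Zamir \cite{zamir} obtained the incomparable bound $O(e^{\Exp{\ln T}})$, again without knowledge of $p$. The main theorem of Scaman \cite{scaman}, recalled below as \Theorem{scaman}, improves on both bounds at once.

The only proof of that theorem known to us is the original one. It analyzes a family of geometric cutoff sequences, one for each dyadic value of $q$, and adds a family of constant sequences and the sequence of \cite{luby}, whose guarantee is imported. All of them are then merged by a random scheduler, which is analyzed by optional stopping.

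In this work, we read the strategy directly off the bound to be proved. The pair $(a,b)$ stands for the guess that about $2^b$ runs of length about $2^a$ are enough, and the theorem promises a time of order $2^{a+b}\psi(a,b)$ when this guess is right. In round $n$, we try every guess whose promised time is at most $2^n$. A right guess is then tried on time by construction, and what remains is to check that round $n$ costs $O(2^n)$. The three terms of $\psi$ correspond to summing this cost along rows, columns and diagonals of $\N^2$. There are no component strategies to analyze, no scheduler and no martingale, and the logarithmic bound of \cite{luby} is obtained along the way.

The whole proof is in \Sec{doubling}. The later sections contain two complements, on which it does not depend:
\begin{enumerate}
\item \textbf{Exact condition:} For an arbitrary overhead $\psi\geq1$, some strategy achieves the bound if and only if our rounds cost $O(2^n)$ (\Sec{exact}).
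\item \textbf{Reverse Jensen's inequalities:} The sufficient and the necessary conditions of \cite[Theorems 5 and 6]{scaman} also have short proofs (\Sec{jensen}).
\end{enumerate}

Several of our tools are old. Sharing a doubling budget according to summable weights is the principle of Levin's universal search \cite{levin}. The sequence of \cite{luby} is, up to order, made of groups of $2^b$ runs of length $2^a$ along the diagonals $a+b=n$, and Ashur and Har-Peled \cite{ashur} describe it as covering a hyperbola of guesses. The closest construction is Zamir's \cite{zamir}. It also proceeds in rounds of geometrically growing cost, each made of several groups of equal runs, and our proof ends with the same geometric series as his. His groups are tailored to $e^{\Exp{\ln T}}$ through an iterated logarithm. Our contribution is the choice of the rounds as sublevel sets of the target bound, together with the estimate of their cost.

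\paragraph{Notations}
We write $\N=\{0,1,2,\dots\}$, $\log$ for the binary logarithm and $\ln$ for the natural one, and we set $0\log^2 0=0$. Increasing means strictly increasing. Constants hidden in $O(\cdot)$ never depend on $p$.

\section{Restart strategies: model and target bound}\label{sec:setup}

We use the model of \cite{scaman}. The running time $T\in[1,+\infty]$ of the algorithm $\cA$ has distribution $p$, and its quantiles are $Q_p(q)=\min\{t\in[1,+\infty]:\Prob{T\leq t}\geq q\}$ for $q\in(0,1]$. Successive runs of $\cA$ have independent running times $T_0,T_1,\dots$ with distribution $p$. A \emph{restart strategy} is a sequence of cutoffs $S\in[1,+\infty)^\N$, either deterministic or random and independent of the $T_k$. Run $k$ lasts $\min\{T_k,S_k\}$, and it \emph{succeeds} if $T_k\leq S_k$. The strategy stops at the first success, and $\Time{S}$ is the expectation of the total time spent.

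Given $\psi:\N^2\to[1,+\infty)$, we say that $S$ \emph{achieves $\psi$ with constant $C$} if, for every distribution $p$,
\begin{equation}\label{eq:target}
\Time{S}\quad\leq\quad C\,\inf_{q\in(0,1]}\frac{Q_p(q)}{q}\,\,\psi\Big(\lfloor\log Q_p(q)\rfloor,\,\lfloor\log(1/q)\rfloor\Big)\,,
\end{equation}
where the terms with $Q_p(q)=+\infty$ are read as $+\infty$. Our goal is the following statement, in which $\varphi$ need not be monotone.

\begin{theorem}[Theorem 4 of \cite{scaman}]\label{th:scaman}
Let $\varphi:\N\to(0,+\infty)$ satisfy $\sigma=\sum_{i\geq0}1/\varphi(i)<+\infty$, and let
\begin{equation}\label{eq:psi}
\psi(a,b)\quad=\quad 1+\min\{a+b,\,\varphi(a),\,\varphi(b)\}\,.
\end{equation}
Then some random sequence achieves $\psi$ with a finite constant.
\end{theorem}

\section{An adaptive strategy through budget doubling}\label{sec:doubling}

For $(a,b)\in\N^2$, the \emph{block} $(a,b)$ consists of $2^{b+2}$ runs with cutoff $2^{a+1}$. The strategy $S^\psi$, given in \Alg{doubling}, executes in round $n$ all the blocks such that $2^{a+b}\psi(a,b)\leq2^n$. As $\psi\geq1$, each round is finite. A block takes a time at most $8\cdot2^{a+b}$, so round $n$ takes a time at most $8\,W_\psi(2^n)$, where
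\begin{equation}\label{eq:W}
W_\psi(B)\quad=\sum_{(a,b)\,:\,2^{a+b}\psi(a,b)\leq B}2^{a+b}\,.
\end{equation}

\begin{algorithm}[t]
\caption{Budget doubling strategy $S^\psi$}\label{alg:doubling}
\begin{algorithmic}
\REQUIRE input $x$, algorithm $\cA$ and overhead $\psi:\N^2\to[1,+\infty)$
\FOR{$n=0,1,2,\dots$}
\FORALL{$(a,b)\in\N^2$ such that $2^{a+b}\psi(a,b)\leq2^n$, in lexicographic order}
\STATE Run $\cA(x)$ with cutoff $2^{a+1}$, $2^{b+2}$ times, and exit as soon as a run succeeds
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cost}
Let $\psi$ be as in \Theorem{scaman} and $\kappa=2+4\sigma$. Then $W_\psi(B)\leq\kappa B$ for all $B\geq1$.
\end{lemma}
\begin{proof}
Every pair in the sum of \Eq{W} satisfies at least one of
\[
\text{(i)}\ \ 2^{a+b}\leq\frac{B}{\varphi(a)}\,,\qquad\quad
\text{(ii)}\ \ 2^{a+b}\leq\frac{B}{\varphi(b)}\,,\qquad\quad
\text{(iii)}\ \ 2^{a+b}\leq\frac{B}{a+b+1}\,.
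\]
A sum of distinct powers of two is at most twice its largest term. For each fixed $a$, the pairs of type (i) therefore contribute at most $2B/\varphi(a)$, which makes at most $2\sigma B$ in total. By symmetry, the same holds for type (ii). Finally, let $m$ be the largest value of $a+b$ among the pairs of type (iii). There are $k+1$ pairs with $a+b=k$, so this type contributes at most $\sum_{k=0}^m(k+1)2^k\leq2(m+1)2^m\leq2B$.
\end{proof}

We can now prove \Theorem{scaman}, in a slightly stronger form.

\begin{theorem}\label{th:main}
Let $\psi$ be as in \Theorem{scaman}. Then the deterministic sequence $S^\psi$ achieves $\psi$ with constant $48\kappa=96(1+2\sigma)$.
\end{theorem}
\begin{proof}
Fix $p$ and $q\in(0,1]$ with $Q_p(q)<+\infty$, and let $a=\lfloor\log Q_p(q)\rfloor$ and $b=\lfloor\log(1/q)\rfloor$. Since $2^{a+1}\geq Q_p(q)$, each run of the block $(a,b)$ succeeds with probability at least $q\geq2^{-b-1}$. The whole block thus fails with probability at most $(1-q)^{2^{b+2}}\leq e^{-2}\leq1/4$.

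Let $N=\lceil\log(2^{a+b}\psi(a,b))\rceil$. Every round $n\geq N$ contains an independent copy of this block, so round $N+j$ is reached with probability at most $4^{-j}$. By \Lemma{cost}, round $n$ takes a time at most $8\kappa\,2^n$. Hence
\begin{equation}
\Time{S^\psi}\quad\leq\quad8\kappa\left(\sum_{n=0}^{N-1}2^n+\sum_{j=0}^{+\infty}4^{-j}\,2^{N+j}\right)\quad\leq\quad24\kappa\,2^N\quad\leq\quad48\kappa\,2^{a+b}\psi(a,b)\,,
\end{equation}
and $2^{a+b}\leq Q_p(q)/q$ gives \Eq{target}.
\end{proof}

The bound announced in the abstract of \cite{scaman} is the case $\varphi(i)=1+i\log^2i$. Indeed, $\lfloor x\rfloor\log^2\lfloor x\rfloor\leq x\log^2x$ for all real $x\geq0$, so that $\psi(\lfloor x\rfloor,\lfloor y\rfloor)\leq2\big(1+\min\{x+y,\,x\log^2x,\,y\log^2y\}\big)$. We have not optimized the constant. For the single term $\varphi(b)$, the randomized strategy of \cite[Theorem 3]{scaman} has a smaller one.

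\section{Exact condition for achievable overheads}\label{sec:exact}

The proof of \Theorem{main} uses the form of $\psi$ only through \Lemma{cost}. We now show that nothing is lost by reducing the problem to this inequality.

\begin{theorem}\label{th:exact}
Let $\psi:\N^2\to[1,+\infty)$ be arbitrary, and let $\kappa_\psi=\sup_{B\geq1}W_\psi(B)/B$. If $\kappa_\psi<+\infty$, then $S^\psi$ achieves $\psi$ with constant $48\kappa_\psi$. Conversely, if a possibly random sequence $S$ achieves $\psi$ with constant $C$, then $\kappa_\psi\leq16\,C$.
\end{theorem}
\begin{proof}
The first claim follows from the proof of \Theorem{main}, with $\kappa_\psi$ in place of $\kappa$. For the second, fix $B\geq1$ and let $\tau=2CB$. Lay intervals of lengths $S_0,S_1,\dots$ end to end, starting at $0$, and let $S'_k$ be the length of the part of interval $k$ that lies in $[0,\tau]$. Let $M_a$ be the number of indices $k$ with $S'_k\geq2^a$. Then
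\begin{equation}\label{eq:count}
\sum_{a\geq0}2^aM_a\quad=\quad\sum_{k\geq0}\ \sum_{a\geq0\,:\,2^a\leq S'_k}2^a\quad\leq\quad2\sum_{k\geq0}S'_k\quad\leq\quad2\tau\,.
\end{equation}
Take a pair with $2^{a+b}\psi(a,b)\leq B$, and let $T=2^a$ with probability $2^{-b}$ and $T=+\infty$ otherwise. \Eq{target} at $q=2^{-b}$ gives $\Time{S}\leq CB$, so by Markov's inequality the strategy stops by time $\tau$ with probability at least $1/2$. For this to happen, one of the $M_a$ indices counted above must have $T_k=2^a$. A union bound, conditionally on $S$, gives $1/2\leq2^{-b}\,\Exp{M_a}$, that is, $2^{a+b}\leq2\cdot2^a\,\Exp{M_a}$. For each fixed $a$, the terms of $W_\psi(B)$ thus add up to at most $4\cdot2^a\,\Exp{M_a}$, and \Eq{count} yields $W_\psi(B)\leq8\tau=16\,CB$.
\end{proof}

In particular, random cutoffs gain at most an absolute constant factor in any bound of the form of \Eq{target}.

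\section{From budget doubling to reverse Jensen's inequalities}\label{sec:jensen}

Let $\phi:[1,+\infty)\to\R_+$ be continuous and increasing. We extend it to $+\infty$ by its limit and write $\mu_\phi(T)=\phi^{-1}(\Exp{\phi(T)})\in[1,+\infty]$. Following \cite{scaman}, a bound $\Time{S}=O(\mu_\phi(T))$ valid for all $p$ is called a \emph{reverse Jensen's inequality}.

\subsection{Sufficient condition}

Take $\varphi(i)=1+i\log^2i$. Then $\psi(a,b)=O(2^{\varepsilon b})$ for every $\varepsilon>0$. By \Theorem{main}, the sequence $S=S^\psi$ therefore has the following property: for every $\gamma\in(0,1)$, there is a constant $C_\gamma$ such that
\begin{equation}\label{eq:power}
\Time{S}\quad\leq\quad C_\gamma\,Q_p(q)\,q^{-1/\gamma}\qquad\text{for all $p$ and all $q\in(0,1]$}\,.
\end{equation}
This property is all we use, so the next result also covers the sequence of \cite[Corollary 1]{scaman}, for which it was first stated. As in \cite{zamir,scaman}, we read \Eq{power} as a bound on the distribution function of $T$. We then compare two integrals, which replaces the extremal distributions and the differential inequality of \cite{scaman}.

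\begin{theorem}[Theorem 5 of \cite{scaman}]\label{th:sufficient}
Let $S$ satisfy \Eq{power} for every $\gamma\in(0,1)$, and let $\phi$ be concave, increasing and twice differentiable, with $\liminf_{t\to+\infty}\frac{t\phi''(t)}{\phi'(t)}>-2$. Then there is a constant $C$ such that $\Time{S}\leq C\,\mu_\phi(T)$ for every $p$.
\end{theorem}
\begin{proof}
Choose $0<\beta<\gamma<1$ such that $t\phi''(t)/\phi'(t)\geq-1-\beta$ for all large $t$. The function $g(t)=t^{1+\beta}\phi'(t)$ is positive, continuous and eventually non-decreasing. Hence there is $D\geq1$ such that $g(s)\leq D\,g(t)$ whenever $1\leq s\leq t$.

We may assume that $\mu=\mu_\phi(T)$ is finite. Then some quantile is finite, and so is $\Time{S}$. Let $\delta=(C_\gamma\,\mu/\Time{S})^\gamma$. Applying \Eq{power} with $q=\Prob{T\leq t}$, whenever this is positive, gives $\Prob{T\leq t}\leq\delta\,(t/\mu)^\gamma$ for all $t\geq1$. Since $\phi(T)-\phi(\mu)$ has mean zero, its positive and negative parts have equal means:
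\begin{equation}
\int_\mu^{+\infty}\phi'(t)\,\Prob{T>t}\,dt\quad=\quad\int_1^\mu\phi'(t)\,\Prob{T\leq t}\,dt\,.
\end{equation}
On $[\mu,2\mu]$, we have $\phi'(t)\geq\phi'(\mu)/(4D)$ and $\Prob{T>t}\geq1-2\delta$. On $[1,\mu]$, we have $\phi'(t)\leq D\,\phi'(\mu)\,(t/\mu)^{-1-\beta}$. After division by $\mu\,\phi'(\mu)$, this gives
\begin{equation}
\frac{1-2\delta}{4D}\quad\leq\quad D\delta\int_0^1u^{\gamma-\beta-1}\,du\quad=\quad\frac{D\delta}{\gamma-\beta}\,.
\end{equation}
Thus $1/\delta\leq2+4D^2/(\gamma-\beta)$, a bound independent of $p$, and we conclude with $\Time{S}=C_\gamma\,\delta^{-1/\gamma}\mu$.
\end{proof}

\subsection{Necessary condition}

In \cite{scaman}, the converse is derived from the logarithmic lower bound of \cite{luby}. A two-point distribution is enough.

\begin{theorem}[Theorem 6 of \cite{scaman}]\label{th:necessary}
Let $\phi$ be increasing and twice differentiable, with $\limsup_{t\to+\infty}\frac{t\phi''(t)}{\phi'(t)}<-2$. Then no sequence $S$ and constant $C$ satisfy $\Time{S}\leq C\,\mu_\phi(T)$ for every $p$.
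\end{theorem}
\begin{proof}
For some $\beta>1$, the continuous function $t^{1+\beta}\phi'(t)$ is eventually non-increasing, hence bounded above by some $D$. Integrating gives $\phi(+\infty)-\phi(t)\leq D\,t^{-\beta}$ for all $t\geq1$. Let $T=1$ with probability $q>0$ and $T=+\infty$ otherwise. Then
\begin{equation}
q\,\big(\phi(+\infty)-\phi(1)\big)\quad=\quad\phi(+\infty)-\phi(\mu_\phi(T))\quad\leq\quad D\,\mu_\phi(T)^{-\beta}\,,
\end{equation}
so $\mu_\phi(T)=O(q^{-1/\beta})$. On the other hand, every run lasts at least $1$ and succeeds with probability $q$, so $\Time{S}\geq1/q$. As $\beta>1$, letting $q\to0$ proves the claim.
\end{proof}

\section{Conclusion}

Scaman's bound is achieved by a deterministic strategy that doubles a budget and tries every guess whose promised time fits within it. The analysis reduces to the inequality $W_\psi(B)=O(B)$, which characterizes the achievable overheads up to an absolute constant. The factors $48$ and $16$ in \Theorem{exact} were chosen for ease of proof, and we leave their best values open.

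\begin{thebibliography}{OLLW18}

\bibitem[AH25]{ashur}
Stav Ashur and Sariel Har-Peled.
\newblock Quickly avoiding a random catastrophe.
\newblock arXiv:2503.04633, 2025.

\bibitem[Lev73]{levin}
Leonid~A. Levin.
\newblock Universal sequential search problems.
\newblock {\em Problems of Information Transmission}, 9(3):265--266, 1973.

\bibitem[LSZ93]{luby}
Michael Luby, Alistair Sinclair, and David Zuckerman.
\newblock Optimal speedup of {L}as {V}egas algorithms.
\newblock {\em Information Processing Letters}, 47(4):173--180, 1993.

\bibitem[OLLW18]{orseau}
Laurent Orseau, Levi H.~S. Lelis, Tor Lattimore, and Th\'eophane Weber.
\newblock Single-agent policy tree search with guarantees.
\newblock In {\em Advances in Neural Information Processing Systems}, 2018. arXiv:1811.10928.

\bibitem[Sca23]{scaman}
Kevin Scaman.
\newblock Black-box acceleration of {L}as {V}egas algorithms and algorithmic reverse {J}ensen's inequalities.
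\newblock arXiv:2304.11017, 2023.

\bibitem[Zam23]{zamir}
Or~Zamir.
\newblock The wrong direction of {J}ensen's inequality is algorithmically right.
\newblock In {\em ICALP 2023}, volume 261 of {\em LIPIcs}, article 107, 2023. arXiv:2211.08563.

\end{thebibliography}

\end{document}
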